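# Matching polytopes and the totally non-negative quantum Grassmannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postnikov, Speyer and Williams used matching polytopes to prove that the totally non-negative Grassmannian is a CW complex whose closed cells have Euler characteristic 1. We extend their theorem from points of the Grassmannian to rational curves of any degree $d$. We decompose the totally non-negative part of the compactified space of such curves into cells, and show that it is a CW complex with contractible closed cells. The whole space is a closed ball, as is the closure of every cell without base points. We also determine exactly which cells are attached regularly: the complex is regular if and only if $d\le 1$.

## 1. Introduction

Total positivity began as the study of matrices with non-negative minors, and Lusztig [Lu] carried it over to reductive groups and their flag varieties. For the Grassmannian, Postnikov [Po] decomposed the totally non-negative part $(Gr_{k,n})_{\ge0}$ into cells and parameterized them by planar graphs. Postnikov, Speyer and Williams [PSW] extended the parameterization given by a graph $G$ to a map $m_G$ on its matching polytope $P(G)$. They deduced that $(Gr_{k,n})_{\geq 0}$ is a CW complex, and that each closed cell has Euler characteristic 1.

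Much more is now known. Rietsch and Williams proved the CW property for all flag varieties and showed that the closed cells are contractible [RW1, RW2]. Galashin, Karp and Lam proved that these complexes are regular [GKL], and Bao and He extended regularity to Kac–Moody flag varieties [BH].

In this paper we replace the Grassmannian by the *quantum Grassmannian* $Q^d_{k,n}$, which is Drinfeld's compactification of the space of degree $d$ maps $\mathbb P^1\to Gr_{k,n}$; see [SS]. Its points are Plücker vectors whose entries are polynomials in $q$ of degree at most $d$, so $Q^0_{k,n}=Gr_{k,n}$. The entries may have common roots, called base points. We define the totally non-negative part $(Q^d_{k,n})_{\ge0}$, and show that its points are the boundary measurements of graphs in a punctured disk. For $0<k<n$ and every $d\geq 0$ we prove the following.

1. $(Q^d_{k,n})_{\ge0}$ is a finite CW complex (Theorem 5.1).
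2. The closure of every cell without base points is a ball. In particular, $(Q^d_{k,n})_{\ge0}$ is a closed ball of dimension $k(n-k)+dn$ (Theorem 7.1 and Corollary 7.2).
3. The closure of every cell is contractible, so it has Euler characteristic 1 (Theorem 7.3).
4. There is an exact criterion for a cell to be attached regularly. The complex is regular if and only if $d\le1$, and for $d\ge3$ some closed cells are not manifolds (Theorem 7.4 and Corollary 7.5).

Thus the theorem of [PSW] holds in every degree, while the regularity theorem extends by exactly one degree. For $d=0$ we recover the Grassmannian case of [GKL], which we do not use. The central step is that the maps $m_G$ have contractible fibers (Theorem 6.2). Table 1 shows how a graph reflects its curves.

| Punctured graph $G$ | Curve |
|---|---|
| Signed crossings of a matching with a cut | Exponent of $q$ |
| $N$-fold branched cover | Values at the $N$th roots of unity |
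| Components that surround the puncture and miss the boundary | Base points |
| Faces of $P(G)$ | Unions of cells in the closure |

*Table 1.*

Several ideas come from earlier work. Boundary measurements with a parameter $q$ were studied by Gekhtman, Shapiro and Vainshtein [GSV] and by Lam and Pylyavskyy [LP]. Our parameterization of cells is a stable form of Fraser's symmetric bridge decomposition [Fr]. The product formula for covers is modeled on [KOS], and Lemma 4.3 uses Thurston's height functions [Th]. Davis, Hersh and Miller [DHM] proposed deducing regularity from contractibility of fibers, in the setting of unipotent groups. The manifold recognition theorem in Section 3 was recently applied to amplituhedra by Lam [L2]. We do not treat other flag varieties or disks with several punctures.

Section 2 defines the space and its graphs, and Section 3 collects the topology. Section 4 parameterizes the cells, and Section 5 proves the CW property. We study the fibers of $m_G$ in Section 6 and the closed cells in Section 7. Section 8 counts cells in small cases.

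## 2. The totally non-negative quantum Grassmannian and plane-bipartite graphs

A *plane-bipartite graph* $G$ is drawn in a disk, with boundary vertices $b_1,\dots,b_n$ in clockwise order. Its internal vertices are properly colored black and white. Each $b_i$ is joined to an internal vertex by a single edge, its *leg*. A *matching* is a set of edges covering each internal vertex exactly once; we always assume that one exists.

Let $I(M)$ consist of those $i$ whose leg either has a white end and lies in $M$, or has a black end and does not lie in $M$. Its size $k$ is independent of $M$, and it is unaffected by subdividing a leg. A *lollipop* is a leg whose internal end has degree one. When we delete a leg that lies in no matching, we replace it by the lollipop with the same effect on $I(M)$.

The cells $\Pi_f$ of $(Gr_{k,n})_{\ge0}$ are indexed by bounded affine permutations. For a subspace $U$, the value $f(i)$ is the least $j\ge i$ such that column $i$ lies in the span of columns $i+1,\dots,j$, read cyclically. Equivalently:

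- if $f(i)<i+n$, then $f(i)$ is the least $j$ such that $U^\perp$ has a vector supported in $[i,j]$ and nonzero at $i$;
- if $f(i)>i$, then $f(i)-n$ is the greatest $j$ such that $U$ has a vector supported in $[j,i]$ and nonzero at $i$.

We use three facts from [Po, §12] and [L1, §§4, 7]. Write $w(M)$ for the product of the edge weights in $M$.

**(P1)** As $w$ ranges over positive weights, the vectors $\sum_M w(M)e_{I(M)}$ are the Plücker vectors of the points of one cell $\Pi_f$.

**(P2)** If $i+1\le f(i)<f(i+1)\le i+n$, then adding $t$ times column $i$ to column $i+1$ is a diffeomorphism $\mathbb R_{>0}\times\Pi_{fs_i}\to\Pi_f$. Here $s_i$ exchanges $i$ and $i+1$ periodically, and a sign $(-1)^{k-1}$ is inserted when $i=n$.

**(P3)** A sequence of local transformations, independent of $w$ and preserving the point in (P1), turns $G$ into a reduced graph. The weights of a reduced graph, modulo rescaling at internal vertices, are smooth coordinates on $\Pi_f$. On weights, each transformation is composed of surjective monomial maps, additions of two weights, and subtraction-free changes of variables with subtraction-free inverses.

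We now pass to curves. Let $R=\mathbb R[q^{\pm1}]$. A *curve* of type $(k,n)$ is a nonzero vector $p=\sum_I p_I(q)e_I\in\bigwedge^kR^n$ that is decomposable over $\mathbb R(q)$, taken up to a real scalar. The space $Q^d_{k,n}$ consists of the curves whose coordinates are polynomials of degree at most $d$. For $0<k<n$ it has dimension $k(n-k)+dn$ [SS].

A curve is *primitive* if its coordinates are coprime in $R$. Every curve is a product $p=h\hat p$ with $h\in R$ and $\hat p$ primitive. The nonzero complex roots of $h$ are its *base points*. The module $W=\{v\in R^n: v\wedge p=0\}$ is a direct summand of rank $k$, and $\hat p$ is the wedge of a basis of $W$. An index is a *loop* of $p$ if it lies in no $I$ with $p_I\neq0$, and a *coloop* if it lies in every such $I$. We *forget* a loop or coloop by erasing it from $[n]$ and from each $I$.

Extend $e_1,\dots,e_n$ to a real basis $(e_i)_{i\in\mathbb Z}$ of $R^n$ by
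$$e_{i+n}=(-1)^{k-1}q\,e_i. \tag{2.1}$$
For odd $N$, let $V_N(p)$ be the image of $W$ in $R^n/(q^N-1)=\mathbb R^{Nn}$, with basis $e_1,\dots,e_{Nn}$. Over $\mathbb C$ it is the direct sum of the values of $\hat p$ at the $N$th roots of unity. **From now on $N$ is odd.**

**Definition 2.1.** A curve $p$ is *totally non-negative* if its base points are negative real numbers and $V_N(p)\in(Gr_{Nk,Nn})_{\ge0}$ for all $N$. These curves in $Q^d_{k,n}$ form $(Q^d_{k,n})_{\ge0}$.

For $d=0$ this is $(Gr_{k,n})_{\ge0}$. A root of unity of odd order is never negative, so $V_N$ is continuous on $(Q^d_{k,n})_{\ge0}$.

A *punctured graph* is a plane-bipartite graph with a point chosen in one face, and a *cut* joining this point to the boundary between $b_n$ and $b_1$. Direct edges from white to black, giving each $b_i$ the color opposite to its neighbor. Let $\epsilon(M)$ be the number of clockwise crossings of the cut by edges of $M$, minus the number of counterclockwise crossings. The *boundary measurement* is
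$$Z(G,w)=\sum_M w(M)\,q^{\epsilon(M)}e_{I(M)}.$$

Let $G^{(N)}$ be the $N$-fold cover of $G$ branched at the puncture. We give it the lifted weights, one lift of the cut, and the variable $q^N$. For $p=h\,v_1\wedge\dots\wedge v_k$, put
$$p^{(N)}=\prod_{\zeta^N=1}h(\zeta q)\cdot\bigwedge_{m=0}^{N-1}\left(q^mv_1\wedge\dots\wedge q^mv_k\right),$$
where the wedge is taken over $\mathbb R(q^N)$. This depends only on $p$, since restriction of scalars replaces a determinant by its norm.

**Lemma 2.2.** *For positive $w$, the vector $Z(G,w)$ is a curve, and $Z(G^{(N)},w)=Z(G,w)^{(N)}$ up to a sign and a power of $q^N$. In particular, $V_N(Z(G,w))$ is the point assigned to $G^{(N)}$ by (P1).*

*Proof.* The following operations preserve decomposability. They also commute with $p\mapsto p^{(N)}$ up to sign, when performed upstairs on every sheet.

(i) *Applying an $R$-linear map.* This is immediate. It includes the shift $e_i\mapsto e_{i+1}$, and discarding the terms with $j\in I$.

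(ii) *Discarding the terms with $j\notin I$.* Choose the $v_l$ over $\mathbb R(q)$ so that $v_1$ has $j$th coordinate 1 and the others have $j$th coordinate 0. Both upstairs and downstairs, the operation replaces $v_1$ by $e_j$.

(iii) *Forgetting a loop or coloop $j$.* This is clear for a loop. For a coloop we remove the factor $e_j$ and negate the coordinates to its left. Upstairs this produces an extra sign $(-1)^m$ on sheet $m$, which is exactly the change in (2.1) when $k$ drops by one.

We induct on the number of edges that are not legs. If there are none, the cut can be moved off $G$. Moving it changes $Z$ by shifts and powers of $q$. Then $Z(G,w)$ is constant and $G^{(N)}$ consists of $N$ copies of $G$ side by side, so the claim follows from (P1).

Otherwise some such edge $e$ borders a face that touches the boundary. Pull $e$ to the boundary and sever it. This gives a graph $G'$ with two new adjacent legs of weight 1: a leg $i$ with a white end and a leg $j$ with a black end. To recover $Z(G,w)$ from $Z(G',w)$, apply $e_i\mapsto e_i+w_ee_j$, keep the terms with $i\notin I$ and $j\in I$, and forget $i$ and $j$. The same recipe holds on the cover. $\square$

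## 3. Toric varieties and maps with contractible fibers

The *matching polytope* $P(G)$ is the convex hull of the indicator vectors of the matchings. It is defined by $x_e\ge0$ and by $\sum_{e\ni v}x_e=1$ at each internal vertex [PSW, Proposition 7.1]. Its faces are the polytopes $P(H)$, where $H$ is a union of matchings [PSW, Theorem 7.3].

As in [PSW, §3], we use the moment map to identify $P(G)$ with the non-negative part of its toric variety. This is the closure in projective space of the set of points $[w(M)]_M$ with $w>0$, and it is semialgebraic. In logarithmic coordinates, the positive weights map linearly onto the interior $P(G)^\circ$. The formula
$$m_G([y_M])=\sum_M y_M\,q^{\epsilon(M)}e_{I(M)}$$
involves no cancellation, so it defines a continuous extension of $Z(G,\cdot)$ to $P(G)$.

A map $\phi$ is a *hereditary homotopy equivalence* if $\phi^{-1}(O)\to O$ is a homotopy equivalence for every open set $O$. We use the following form of the Vietoris theorem [Lac].

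**(V)** A continuous semialgebraic surjection between compact semialgebraic sets with contractible fibers is a hereditary homotopy equivalence.

In the next two lemmas, $P$ is a polytope realized semialgebraically, $m:P\to X$ is a continuous semialgebraic surjection, and $U=m(P^\circ)$.

**Lemma 3.1.** *Suppose that $P^\circ\to U$ is a hereditary homotopy equivalence. Then $m^{-1}(p)\simeq U\cap O$ for each $p\in X$ and each sufficiently small open metric ball $O$ about $p$.*

*Proof.* The set $m^{-1}(O)$ is a small sublevel set of a non-negative semialgebraic function. It is therefore homotopy equivalent to the zero set $m^{-1}(p)$; see [Du]. It is also a manifold with boundary, so it is homotopy equivalent to its interior $m^{-1}(O)\cap P^\circ$, and hence to $U\cap O$. $\square$

If $P^\circ\to U$ is a homeomorphism, then $m(\partial P)=X\setminus U$. Indeed, a sequence in $P^\circ$ whose image converges in $U$ must itself converge in $P^\circ$.

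The next lemma rests on three theorems of topology.

**(T1)** A polyhedral homology $s$-manifold is a topological manifold if $s\le2$, or if its vertex links are simply connected [Da, §10.4].

**(T2)** A semialgebraic surjection with contractible fibers from an $s$-sphere to an $s$-manifold is a uniform limit of homeomorphisms. This is the cell-like approximation theorem: see [Y] for $s=2$, [Ar] for $s=3$, [Q] for $s=4$, and [Si] for $s\ge5$. For $s=3$ the fibers are cellular, since their regular neighborhoods are balls. The case $s\le 1$ is elementary.

**(T3)** The homeomorphism group of a closed manifold is locally contractible [EK].

**Lemma 3.2.** *Suppose that $P^\circ\to U$ is a homeomorphism and that all fibers of $m$ are contractible. Suppose also that a connected group acts on $X$, preserving $U$, and that the fiber over each fixed point of $X\setminus U$ is a union of faces contained in one facet of $P$. Then $X$ is a closed ball with interior $U$.*

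*Proof.* Let $Y=X\setminus U$ and $s=\dim\partial P$. Take $y\in Y$, with fiber $F$. By (V) and duality,
$$H_*(Y,Y\setminus y)\cong H_*(\partial P,\partial P\setminus F)\cong H^{s-*}(F).$$
So $Y$ is a polyhedral homology $s$-manifold. We claim that it is a manifold, and by (T1) we may assume $s\ge3$.

The link of a point that is not a vertex of a triangulation is the suspension of a connected complex. So only finitely many points have links that are not simply connected. This finite set is invariant under homeomorphisms, so the connected group fixes each of its points. It therefore suffices to consider a fixed point $y$, whose fiber $F$ is a union of faces in a facet $\Phi$.

By (V), the link of $y$ is simply connected provided that $F$ has arbitrarily small neighborhoods $O\subset\partial P$ with $O\setminus F$ simply connected. This is clear if $F=\Phi$. Otherwise $F$ lies in the bicollared sphere $\partial\Phi$. Take $O=A\times(-\delta,\delta)$, where $A$ is an open regular neighborhood of $F$ in $\partial\Phi$. Then $A$ is contractible, and $A\setminus F$ is connected by duality, since $\dim A\ge2$. The set $O\setminus F$ is covered by the two contractible open sets
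$$O\setminus\big(F\times(-\delta,0]\big)\quad\text{and}\quad O\setminus\big(F\times[0,\delta)\big).$$
Their intersection is connected, so van Kampen's theorem applies. This proves the claim.

By (T2), $m|_{\partial P}$ is a limit of homeomorphisms $\partial P\to Y$. After passing to a subsequence, (T3) joins consecutive terms by isotopies whose sizes tend to zero. We obtain a homotopy $h_t$ with $h_1=m|_{\partial P}$, in which $h_t$ is a homeomorphism for $t<1$. View $P$ as the cone on $\partial P$, with apex at $t=0$. The map $(x,t)\mapsto(h_t(x),t)$ from $P$ onto the cone on $Y$ has the same fibers as $m$. So $X$ is the cone on the sphere $Y$, and $U$ is its interior. $\square$

## 4. Cells for punctured graphs

A *decorated affine permutation* of type $(k,n)$ is a bijection $\pi:\mathbb Z\to\mathbb Z$, together with a union $B$ of $k$ residue classes modulo $n$, such that
$$\pi(i+n)=\pi(i)+n,\qquad \sum_{i=1}^n(\pi(i)-i)=0,$$
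and such that $\pi(i)\le i$ for $i\in B$ and $\pi(i)\ge i$ for $i\notin B$. Define $f_N(i)=\pi(i)+Nn$ for $i\in B$, and $f_N(i)=\pi(i)$ otherwise. For large $N$ this indexes a cell $\Pi_N(\pi)$ of $(Gr_{Nk,Nn})_{\ge0}$. The group $\mathbb Z/N$ acts on this cell by $e_i\mapsto e_{i+n}$.

**Lemma 4.1.** *If every $V_N(p)$ is totally non-negative, there is a unique decorated affine permutation $\pi$ with $V_N(p)\in\Pi_N(\pi)$ for all large $N$.*

*Proof.* Declare the basis (2.1) orthonormal. Then $W^\perp\subset R^n$ is a summand of rank $n-k$, its image in $\mathbb R^{Nn}$ is $V_N^\perp$, and $W^{\perp\perp}=W$. Each of $W$ and $W^\perp$ is spanned by the translates of finitely many vectors. Testing against these, we see that for large $N$ a vector supported in a given interval lies in $V_N$ if and only if it lies in $W$. The same holds for $V_N^\perp$ and $W^\perp$.

Let $B$ be the set of last nonzero positions of vectors in $W$. The leading coefficients of $W$ form a $k$-dimensional subspace of $\mathbb R^n$, and the trailing coefficients of $W^\perp$ form its orthogonal complement. Hence $B$ consists of $k$ residue classes, and $\mathbb Z\setminus B$ is the set of first nonzero positions of vectors in $W^\perp$.

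For $i\in B$, let $\pi(i)$ be the largest first position of a vector in $W$ ending at $i$. For $i\notin B$, let $\pi(i)$ be the smallest last position of a vector in $W^\perp$ starting at $i$. By the description of $f$ in Section 2, the bounded affine permutation of $V_N$ is $f_N$ for large $N$. This forces $\pi$ to be a bijection with the required sum, and gives uniqueness. $\square$

Let $\Delta_\pi$ be the set of primitive curves whose lowest power of $q$ is $q^0$, and which satisfy $V_N\in\Pi_N(\pi)$ for all large $N$.

For $n\ge2$, let $x_i(t)\in GL_n(R)$ send $e_j$ to $e_j+te_{j+1}$ for $j\equiv i \pmod n$ and fix the other $e_j$. On graphs, it is realized by adding a *bridge*. If necessary, subdivide legs $i$ and $i+1$ so that they end in a white and a black vertex respectively, each of degree at most two. Then join these vertices by an edge of weight $t$. The bridge crosses the cut exactly when $i=n$.

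Call a graph *anchored* if every edge lies in a matching and every component meets the boundary.

**Proposition 4.2.** *For each $\pi$ there is an anchored graph $G_\pi$, built by adding lollipops and $r$ bridges, with the following properties.*

1. *The bridge weights give a homeomorphism $\mathbb R_{>0}^r\to\Delta_\pi$, the other weights being 1.*
2. *For large $N$, its composite with $V_N$ is a diffeomorphism onto the fixed locus $\Pi_N(\pi)^{\mathbb Z/N}$.*
3. *All curves in $\Delta_\pi$ have the same degree, $\deg\pi$, which is the number of bridges crossing the cut.*

*Proof.* We induct on $n$, and then on $\omega=\sum_{i\in B\cap[n]}(i-\pi(i))$. For $n=1$ take a lollipop. If $\pi(j)=j$, then $j$ is a loop or a coloop. We forget it, apply induction, and insert a lollipop. If $\pi$ has no fixed point, there is an $i$ with $\pi(i)>i$ and $\pi(i+1)\le i$.

Given any such $i$, set $\pi'=\pi s_i$ and $B'=s_iB$. This lowers $\omega$ by one. For large $N$, applying (P2) at $i,i+n,\dots,i+(N-1)n$ gives an equivariant diffeomorphism
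$$\mathbb R_{>0}^N\times\Pi_N(\pi')\to\Pi_N(\pi).$$
On fixed loci it is $(t,U)\mapsto x_i(t)U$. Let $G_\pi$ be $G_{\pi'}$ with this bridge added. We obtain (2), and an embedding $\mathbb R_{>0}\times\Delta_{\pi'}\to\Delta_\pi$.

To see that the embedding is onto, take $p\in\Delta_\pi$. For large $N$ write $V_N(p)=x_i(t_N)U_N$ with $U_N\in\Pi_N(\pi')$. Choose $v\in W$ ending at $i+1$. Since $i+1\notin B'$, the space $U_N^\perp$ contains a vector supported in $[i+1,\pi'(i+1)]$ and nonzero at $i+1$. This vector is orthogonal to $x_i(-t_N)v$, so $v_{i+1}=t_Nv_i$. Hence $t_N=t$ is independent of $N$, and $x_i(-t)p\in q^a\Delta_{\pi'}$ for some $a$. Comparing lowest powers of $q$ gives $a=0$.

By the same induction, $G_\pi$ is anchored. It has a matching that uses no bridge, and a matching with $I(M)=B\cap[n]$ that uses every bridge. This proves (3). $\square$

By Lemma 2.2, the curves in $\Delta_\pi$ are totally non-negative. The weights off the bridges can always be rescaled to 1, so $m_{G_\pi}$ maps $P(G_\pi)^\circ$ homeomorphically onto $\Delta_\pi$.

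We turn to arbitrary graphs.

**Lemma 4.3.** *If $G$ is anchored and $w$ is positive, then $Z(G,w)$ is primitive.*

*Proof.* If $h$ divides $Z(G,w)$, then $\prod_\zeta h(\zeta q)$ divides $Z(G^{(N)},w)$, by Lemma 2.2. So it suffices to find a nonzero coordinate of some $Z(G^{(N)},w)$ that is a monomial in $q$.

Let $x\in P(G)$ be the average of all matchings, lifted to $G^{(N)}$. Every $x_e$ is positive. Form a directed graph on the faces of $G^{(N)}$, with an arrow of length $x_e$ across each edge $e$. Direct the arrows clockwise around white vertices and counterclockwise around black ones. Each arrow lies on a directed cycle, so this graph is strongly connected.

Let $c$ be the punctured face, $b$ a face touching the boundary, and $b'$ the rotation of $b$ by $(N-1)/2$ sheets. There is a path from $b$ to $b'$ through $c$ of length bounded independently of $N$. The faces of $G$ are disks, so each face other than $c$ meets a bounded number of sheets. Hence the lengths of paths avoiding $c$ tend to infinity with $N$. For large $N$, a shortest path $\gamma$ from $b$ to $b'$ therefore passes through $c$.

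If the arrow across $e$ goes from $u$ to $v$, put
$$y_e=x_e+\operatorname{dist}(b,u)-\operatorname{dist}(b,v).$$
Then $y\geq0$, and its sum at each internal vertex is 1, so $y\in P(G^{(N)})$. It vanishes on the edges crossed by $\gamma$. Hence some matching $M$ avoids these edges.

Let $M'$ be a matching with $I(M')=I(M)$. Their symmetric difference is a union of cycles. The path $\gamma$ can cross such a cycle only at edges of $M'$, and so only in one direction. Since $\gamma$ begins and ends outside the cycle, it never enters it. Thus no cycle surrounds the puncture, and $\epsilon(M')=\epsilon(M)$. The coordinate indexed by $I(M)$ is a monomial. $\square$

**Proposition 4.4.** *If $G$ is anchored, then $w\mapsto Z(G,w)$ is a hereditary homotopy equivalence from the positive weights onto some $q^a\Delta_\pi$.*

*Proof.* By (P1) and Lemmas 2.2, 4.1 and 4.3, the image lies in a single $q^a\Delta_\pi$. Fix a large $N$, and let $\phi:\mathbb R^{E(G^{(N)})}\to\Pi_N(\pi)$ be the map of (P1), written in the logarithms of the weights.

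Subtraction-free functions have bounded logarithmic derivatives. So the differential of each transformation in (P3) has a uniformly bounded right inverse. For an addition of two weights, this inverse rescales both equally. Consequently, over a compact subset of $\Pi_N(\pi)$, unit tangent vectors have lifts of uniformly bounded norm at all points of the fibers.

At a $\mathbb Z/N$-invariant point, we may average a lift of an invariant vector. The result is an invariant lift with the same bound. Therefore the restriction
$$\mathbb R^{E(G)}\to\Pi_N(\pi)^{\mathbb Z/N}\cong\Delta_\pi$$
is a submersion, and its lifts of least norm are bounded over compact sets. These lifts form a complete Ehresmann connection, so the restriction is a fiber bundle. Its base and total space are contractible, so it is a trivial bundle with contractible fiber. $\square$

To describe base points, let
$$S_D=\Big\{\prod_{j=1}^D(1-u_j+u_jq)\ :\ 1\ge u_1\ge\dots\ge u_D\ge0\Big\}.$$
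This simplex consists of the nonzero polynomials of degree at most $D$ with only real non-positive roots, up to scalars. For a composition $\mu=(\mu_1,\dots,\mu_s)$, possibly empty, let $\sigma_\mu$ consist of the polynomials of degree $|\mu|$ with $s$ distinct negative roots, of multiplicities $\mu_1,\dots,\mu_s$ in decreasing order of the roots. The open faces of $S_D$ are the sets $q^a\sigma_\mu$ with $a\geq 0$ and $a+|\mu|\le D$.

**Lemma 4.5.** *Let $H$ be a connected punctured graph without boundary vertices, in which every edge lies in a matching. Then $m_H$ maps $P(H)^\circ$ onto $q^aS_D^\circ$ for some $a$ and $D$, and the fibers of $m_H:P(H)\to q^aS_D$ are contractible.*

*Proof.* We first describe the sets $\Delta_\pi$ of type $(1,2)$. Encode a curve by $F(x)=p_1(x^2)+xp_2(x^2)$. The construction of Proposition 4.2 starts from $1$ or $x$, and each bridge adds to $F$ the product of $tx$ with the part of $F$ having the parity of its leading term. This is Routh's algorithm in reverse. So $r$ bridges produce $1$ or $x$ times an arbitrary Hurwitz stable polynomial of degree $r$.

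By the Hermite–Biehler theorem [Ga, Chapter XV], for $r\geq1$ these are exactly the following pairs. After fixed powers of $q$ are removed, $p_1$ and $p_2$ have fixed degrees, coefficients of one common sign, and simple negative roots that interlace in a fixed order. Projection to either polynomial, up to scalars, is therefore a trivial bundle over some $q^aS_D^\circ$. Its fiber is a product of open intervals.

Now attach legs to the two ends of an edge on the outer face of $H$. The new graph is anchored of type $(1,2)$, and one of its coordinates is $Z(H,w)$. By Proposition 4.4 and the preceding paragraph, $P(H)^\circ\to q^aS_D^\circ$ is a hereditary homotopy equivalence. Applying Lemma 3.1 to $m_H$ and to the identity map of the simplex shows that the fibers are contractible. $\square$

Deleting the edges that lie in no matching changes neither $P(G)$ nor $m_G$. What remains is a disjoint union of an anchored graph $G_0$ and graphs $H_1,\dots,H_s$ as in Lemma 4.5. We have
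$$P(G)=P(G_0)\times\prod_l P(H_l),\qquad m_G=m_{G_0}\cdot\prod_l m_{H_l}. \tag{4.1}$$

**Corollary 4.6.** *The totally non-negative curves are exactly the boundary measurements of positively weighted punctured graphs.*

*Proof.* Boundary measurements are totally non-negative by (4.1), Proposition 4.4 and Lemma 4.5. Conversely, Lemma 4.1 and Proposition 4.2 realize the primitive part of a totally non-negative curve. A small two-edge cycle around the puncture contributes a factor $1-u+uq$, and an isolated edge crossing the cut contributes $q^{\pm1}$. $\square$

## 5. $(Q^d_{k,n})_{\ge0}$ is a CW complex

By a *cell* we now mean a set $C=q^a\sigma_\mu\Delta_\pi$. By Lemma 4.1, the cells partition the totally non-negative curves. Multiplication $\sigma_\mu\times\Delta_\pi\to C$ is a homeomorphism, since $V_N$ recovers the second factor continuously. The space $(Q^d_{k,n})_{\ge0}$ is the union of the cells with $a\ge0$ and $a+|\mu|+\deg\pi\le d$.

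**Theorem 5.1.** *These cells make $(Q^d_{k,n})_{\ge0}$ a finite CW complex, in which the closure of each cell is a subcomplex.*

*Proof.* The number of bridges in $G_\pi$ is at most $\dim Q^d_{k,n}$. Only finitely many $\pi$ can be built with a bounded number of bridges, so there are finitely many cells.

The map
$$\overline{\sigma_\mu}\times P(G_\pi)\to\overline C,\qquad (h,y)\mapsto q^ah\,m_{G_\pi}(y)$$
is a continuous surjection from a polytope. It maps the interior homeomorphically onto $C$, and hence maps the boundary onto $\overline C\setminus C$.

By (4.1), the image of an open face is some $\Delta_{\pi'}$, multiplied by a power of $q$ and by several sets $\sigma_\nu$. A product of sets $\sigma_\nu$ is invariant under increasing homeomorphisms of the negative real axis, so it is a union of such sets. Thus $\overline C\setminus C$ is a union of cells. They have smaller dimension than $C$, because $C$ is semialgebraic. $\square$

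## 6. The fibers of $m_G$

Two disjoint cycles around the puncture can exchange their roots, which disconnects a fiber. The next lemma shows that this cannot result from imposing boundary conditions on an anchored graph.

**Lemma 6.1.** *Let $G$ be anchored, let $M$ be a matching, and let $G_I$ be the union of the matchings with boundary set $I=I(M)$. Any two disjoint $M$-alternating cycles around the puncture lie in the same component of $G_I$.*

*Proof.* Discard the lollipops. Direct the edges of $M$ from black to white, and the others from white to black. Each edge lies in the symmetric difference of $M$ with another matching, and hence on a directed cycle or a directed path between boundary vertices. So the graph becomes strongly connected when the boundary vertices are identified.

There are therefore directed paths from the inner cycle to the boundary and from the boundary to the inner cycle. Both meet the outer cycle. So the two cycles lie on a closed directed walk through internal vertices. Every edge of this walk lies on an alternating cycle, and hence in $G_I$. $\square$

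**Theorem 6.2.** *Let $G$ be anchored, and let $\Delta=m_G(P(G)^\circ)$.*

1. *Every fiber of $m_G:P(G)\to\overline\Delta$ is contractible.*
2. *For each primitive curve $\hat p$, the set $\{h: h\hat p\in\overline\Delta\}$ is empty or has the form $q^aS_D$.*

*Proof.* By Proposition 4.4 and Lemma 3.1, both statements depend only on $\Delta$. So we may take $G=G_\pi$. We induct on $\dim\Delta$, the case of a point being trivial. After forgetting loops and coloops, we may assume that $\pi$ has no fixed points and that $G$ comes from $G'=G_{\pi'}$ by adding a bridge $x_i(t)$. Write $\Delta'=\Delta_{\pi'}$. Fix a primitive $\hat p$ that has a multiple in $\overline\Delta$.

*Case 1: $\hat p$ has a loop or coloop $j$.* The matchings that treat $j$ as $\hat p$ does span a proper face $P(G_1)$ of $P(G)$. This face contains the fibers over all multiples of $\hat p$. Decompose $G_1=G_0\sqcup H_1\sqcup\dots\sqcup H_s$ as in (4.1). The theorem holds for $G_0$ by induction, since $\dim P(G_0)<\dim P(G)=\dim\Delta$. If every $Z(H_l,w)$ is a monomial in $q$, both statements follow from (4.1).

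Suppose that $Z(H_1,w)$ is not a monomial. Then every matching of $H_1$ has an alternating cycle around the puncture. For each boundary set $I$ occurring in $G_1$ we have $G_I\subset G_1$. So by Lemma 6.1, no matching of another component has such a cycle. Hence the other $Z(H_l,w)$ are monomials, and every curve $p_0\in m_{G_0}(P(G_0))$ has coordinates $c_Iq^{a_I}$, with the exponents $a_I$ fixed.

It follows that a product $hp_0$ determines both $h$ and $p_0$. Each fiber is then a product of a fiber of $m_{G_0}$, a fiber of $m_{H_1}$, and a polytope. It is contractible by induction and Lemma 4.5. Also, exactly one $p_0$ is a multiple of $\hat p$, and it is primitive, so Lemma 4.5 gives (2).

*Case 2: $\hat p$ has no loops or coloops.* In the matroid of $\hat p$, we can extend $\{i\}$ to a basis $I$ that avoids $i+1$. Let $J=I\setminus\{i\}\cup\{i+1\}$. The operator $x_i(-t)$ fixes the coordinate $\hat p_I\neq0$ and subtracts $t\hat p_I$ from $\hat p_J$, with an extra factor $q$ if $i=n$. The coefficients of a totally non-negative curve all have one sign. So there is a largest $t_0\ge0$ for which $x_i(-t_0)\hat p$ is totally non-negative.

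For $p=h\hat p$, let
$$T=\{t\ge0: x_i(-t)p\in\overline{\Delta'}\}\subset[0,t_0].$$
We claim that $T$ is empty, $\{t_0\}$, or $[0,t_0]$. Suppose it is nonempty. For $t<t_0$, the curves
$$x_i(-t)p=x_i(t_0-t)\,x_i(-t_0)p$$
have the same base points and the same lowest power of $q$. Their spaces $V_N$ have the same nonzero Plücker coordinates. So these curves lie in one cell. The claim follows because $\overline{\Delta'}$ is a closed union of cells.

The matchings of $G$ that use the bridge correspond to the matchings $M$ of $G'$ with $i\in I(M)$ and $i+1\notin I(M)$. The ratio of the two corresponding toric coordinates is $t$. At any point of $m_G^{-1}(p)$, one such $M$ has a nonzero coordinate, because $p_I\ne0$. So $t$ is finite and continuous on this fiber, and
$$m_G^{-1}(p)\cong\{(t,y)\in T\times P(G') : m_{G'}(y)=x_i(-t)p\}.$$
By induction, the projection to $T$ has contractible fibers. By (V), a nonempty fiber $m_G^{-1}(p)$ is contractible, which is (1).

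Finally, $h\hat p\in\overline\Delta$ if and only if $h\cdot x_i(-t_0)\hat p\in\overline{\Delta'}$. Since $t_0$ does not depend on $h$, statement (2) follows by induction. $\square$

## 7. The closures of the cells

### 7.1. Balls and contractibility

**Theorem 7.1.** *The closure of $\Delta_\pi$ is a closed ball with interior $\Delta_\pi$.*

*Proof.* We may assume that $\Delta_\pi$ is not a point. We apply Lemma 3.2 to $m_{G_\pi}$, whose fibers are contractible by Theorem 6.2. The group $\mathbb R_{>0}^{n+1}$ acts by rescaling $e_1,\dots,e_n$ and $q$. This amounts to rescaling edge weights, so it preserves $\Delta_\pi$. Its fixed points are the monomials $q^ae_I$.

The fiber over $q^ae_I$ is the union of the faces all of whose vertices satisfy $I(M)=I$ and $\epsilon(M)=a$. It lies in the face spanned by the matchings with $I(M)=I$. That face is proper, since a primitive curve with only one nonzero coordinate is a monomial. $\square$

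For the rest of the paper, let $0<k<n$.

**Corollary 7.2.** *The space $(Q^d_{k,n})_{\ge0}$ is the closure of a single cell $\Delta_\pi$. It is a closed ball of dimension $k(n-k)+dn$.*

*Proof.* Regard $B$ as a set of $k$ particles on $\mathbb Z/n$. By the proof of Proposition 4.2, moving a particle from $i$ to a vacant site $i+1$ adds a bridge and raises the dimension by one. Start with the identity permutation and $B=\{1,\dots,k\}$. We can reach $\{n-k+1,\dots,n\}$ in $k(n-k)$ moves without crossing the cut. We can return to that position in $n$ further moves, crossing the cut once. Hence some $\Delta_\pi$ has degree $d$ and dimension $k(n-k)+dn$.

Every $p\in(Q^d_{k,n})_{\ge0}$ lies in $S_{d-\deg\rho}\,\Delta_\rho$ for some $\rho$. So it is the boundary measurement of $G_\rho$ together with $d-\deg\rho$ two-edge cycles, with non-negative weights. Exactly $d$ edges of this graph cross the cut, all clockwise. Slitting the disk along the cut gives an ordinary graph of type $(k+d,n+2d)$. We recover $p$ from its Plücker vector by a fixed linear gluing map.

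Choose a graph for the top cell of $(Gr_{k+d,n+2d})_{\ge0}$, and glue its legs in the same way, subdividing them to match the colors. Call the result $G$. The top cell is dense, so the curves $Z(G,w)$ are dense in $(Q^d_{k,n})_{\ge0}$.

Having no common root on $\mathbb P^1$ is an open condition on $Q^d_{k,n}$, and it holds on $\Delta_\pi$. So some $Z(G,w)$ is primitive. By (4.1) and Lemma 4.5, the components of $G$ away from the boundary then contribute only monomials, and the curves $Z(G,w)$ form a single cell. This cell is dense, so by dimension it is $\Delta_\pi$. Now apply Theorem 7.1. $\square$

**Theorem 7.3.** *The closure of every cell of $(Q^d_{k,n})_{\ge0}$ is contractible. In particular, it has Euler characteristic 1.*

*Proof.* Let $C=q^a\sigma_\mu\Delta_\pi$, so that $\overline C=q^a\,\overline{\sigma_\mu}\;\overline{\Delta_\pi}$. Fix $N>2d$. Two curves of degree at most $d$ that agree at $N$ points have the same primitive part, up to a power of $q$. So $V_N$ forgets exactly the scalar factor, and it maps $\overline C$ and $\overline{\Delta_\pi}$ onto the same set $X$.

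By Theorem 6.2(2), the fibers of $\overline{\Delta_\pi}\to X$ are simplices $S_D$, and those of $\overline C\to X$ are copies of the sets of products $\overline{\sigma_\mu}\,S_D$. Such a set is contracted within itself by the homotopy $u_j\mapsto tu_j$. Two applications of (V) give $\overline C\simeq X\simeq\overline{\Delta_\pi}$, and the last space is a ball. $\square$

### 7.2. Regularity

Call a cell $C$ *regular* if $\overline C$ is a closed ball with interior $C$. A CW complex is regular when all of its cells are. Let $D(\pi)$ be the largest number of base points, counted with multiplicity, of a curve in $\overline{\Delta_\pi}$.

**Theorem 7.4.** *The cell $C=q^a\sigma_\mu\Delta_\pi$ is regular if and only if every part of $\mu$ exceeds $D(\pi)$.*

*Proof.* Multiplication gives a finite-to-one map from the ball $\overline{\sigma_\mu}\times\overline{\Delta_\pi}$ onto $\overline C$. It sends the interior homeomorphically onto $C$. If it is injective, then $C$ is regular. If some $p$ has two preimages, then every small neighborhood of $p$ meets $C$ in a disconnected set, so $C$ is not regular.

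By Theorem 6.2(2), this map is injective if and only if multiplication on $\overline{\sigma_\mu}\times S_D$ is injective, where $D=D(\pi)$. Let $c_h(u)$ count the parameters $u_j$ of $h$ that are at least $u$. For $h\in\overline{\sigma_\mu}$, the values of $c_h$ are partial sums of $\mu$. For $g\in S_D$, the values of $c_g$ lie in $[0,D]$.

If $hg=h'g'$, then $c_h-c_{h'}=c_{g'}-c_g$. When all parts of $\mu$ exceed $D$, both sides must vanish, so $h=h'$ and $g=g'$. When some $\mu_j\le D$, take $h,h'\in\sigma_\mu$ differing only in their $j$th root. Then $g$ and $g'$ can supply the missing factors, and injectivity fails. $\square$

**Corollary 7.5.** *The CW complex $(Q^d_{k,n})_{\ge0}$ is regular if and only if $d\le1$. For $d\ge3$ it has a closed cell that is not a manifold with boundary.*

*Proof.* If $d\le1$, then either $\mu$ is empty or $\deg\pi=0$, and in the latter case $D(\pi)=0$. So every cell is regular.

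For the other statements it suffices to treat type $(1,2)$, since we can add loops and coloops. Two bridges give the cell
$$\Delta_\pi=\{(1+cq,\ b): b,c>0\},$$
which has $\deg\pi=D(\pi)=1$. By Theorem 7.4, the cell $\sigma_{(1)}\Delta_\pi$, of degree 2, is not regular.

Now consider the 4-cell $\sigma_{(1,1)}\Delta_\pi$, of degree 3. Its closure contains the 3-cell of curves $(g,0)$, where $g$ has three distinct negative roots. Each such curve has three preimages in $\overline{\sigma_{(1,1)}}\times\overline{\Delta_\pi}$, one for each choice of the root contributed by the second factor. Near this curve, the closure consists of three half-spaces glued along their boundary hyperplanes. $\square$

## 8. Appendix: numerology in type $(1,2)$

With the encoding of Lemma 4.5, the top cell of $(Q^d_{1,2})_{\ge0}$ is the set of Hurwitz stable polynomials of degree $2d+1$. A general cell consists of the products $x^c\,h(x^2)F(x)$, where $h\in\sigma_\mu$, the polynomial $F$ is stable of degree $r$, and $c+2|\mu|+r\le2d+1$. Its dimension is $r$ plus the number of parts of $\mu$. The $f$-vectors for $d=0,1,2$ are
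$$(2,1),\qquad(4,5,3,1),\qquad(6,11,10,6,3,1).$$
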